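\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Large families of cyclic $n$-roots for squarefree $n$]{Families of cyclic $n$-roots of dimension $n^{1/3}$ for squarefree $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cyclic $n$-roots are the complex solutions of the equations which describe circulant complex Hadamard matrices. The classical continuous families of them come from square divisors of $n$, and for squarefree $n$ their number has been conjectured to be finite. By gluing solutions of weighted problems on groups of prime order we show that, for infinitely many squarefree $n$, the variety of cyclic $n$-roots has \emph{dimension at least a constant times $n^{1/3}$}. The method already gives a curve for $n=27\,880\,710$. As an application we obtain equally large families of triplets of orthogonal Cartan subalgebras extending the Fourier pair. The finiteness question for unimodular cyclic roots is not settled.
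\end{abstract}
\maketitle
{\bf 2020 Mathematics Subject Classification.} Primary 05B20, secondary 13P15, 42A38.

\section{Introduction}

Enflo's question on circulant complex Hadamard matrices led Bj\"orck \cite{BJ} to the system
\begin{equation}\label{cyc}
\sum_{j\in\Z_n}z_jz_{j+1}\cdots z_{j+k-1}=0\quad(1\le k<n),\qquad z_0z_1\cdots z_{n-1}=1.
\end{equation}
Its solutions are called \emph{cyclic $n$-roots}, and we denote the variety they form by $\mathcal{C}_n\subset\C^n$. The unimodular points of $\mathcal{C}_n$ correspond to the circulant complex Hadamard matrices of order $n$ with unit diagonal. The full system has become a standard benchmark of computer algebra. Backelin \cite{Ba} showed that $\dim\mathcal{C}_n\ge d-1$ whenever $d^2$ divides $n$, and Bj\"orck and Saffari \cite{BS} constructed unimodular families for such $n$. In the opposite direction Haagerup \cite{Ha} proved that $\mathcal{C}_n$ is finite when $n$ is prime, and computations give the same conclusion for $n=6$ and $n=10$ (see \cite{FR}). Exact circulancy matters here: with circulant \emph{blocks} Sz\"oll\H{o}si \cite{Sz} obtained a two-parameter family of Hadamard matrices already in order $6$.

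These results suggest that square divisors are the only source of parameters. The conjecture of Bj\"orck and Saffari to this effect appears in two forms. In the first, $\mathcal{C}_n$ is finite for every squarefree $n$ \cite{SV}, \cite[Conjecture 1]{Zh}. In the second, only its unimodular part is claimed to be finite \cite[Conjecture 1.1]{FR}. Zhou \cite{Zh} recently showed that the support argument in Haagerup's proof breaks down for every composite $n$, without deciding either form.

We prove that the square part of $n$ does not even control the order of magnitude of $\dim\mathcal{C}_n$. There are infinitely many squarefree $n$, which may be taken coprime to any given integer, such that
\[
\dim\mathcal{C}_n\gg n^{1/3}.
\]
In particular the first form of the conjecture is false. For comparison, Backelin's families reach dimension $\sqrt n-1$ when $n$ is a perfect square. Our construction passes through problems with negative weights, and it does not decide the second form.

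Section 2 introduces a weighted version of \eqref{cyc} and a way of gluing its solutions. The families are constructed in section 3, which ends with the main result, Theorem \ref{main}. Section 4 compares them with the classical ones, and section 5 contains the application to orthogonal Cartan subalgebras. No computer calculation is needed.

\section{The building blocks}

We identify a cyclic group $G$ of squarefree order with the product of its subgroups $\Z_q$ of prime order, and put $\langle\xi,g\rangle=\prod_q\exp(2\pi i\xi_qg_q/q)$. For $x,y:G\to\C$ let
\[
\hat x(\xi)=|G|^{-1/2}\sum_{g\in G}x(g)\langle\xi,g\rangle,\qquad \check y(\xi)=\hat y(-\xi).
\]
We call $(x,y)$ a \emph{pair} if $\supp x=\supp y$ and $\supp\hat x=\supp\check y$. Its \emph{weights} $(\mu,\nu)$ are the functions $\mu=xy$ and $\nu=\hat x\check y$. By Parseval's identity $\sum\mu=\sum\nu$. All prescribed weights below are real. We write $(\theta;\alpha)$ for the function equal to $\theta$ at $0$ and to $\alpha$ elsewhere.

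Rescaling $(x,y)$ to $(\lambda x,\lambda^{-1}y)$ does not change the weights. The weights of a tensor product of pairs are the tensor products of the weights. The \emph{dual} pair $(\overline{\hat x},\overline{\check y})$ has weights $(\nu,\mu)$, and its dual is again $(x,y)$.

We use two known facts. The second is a consequence of Chebotar\"ev's theorem.

\begin{fact}[{\cite[Section 2]{Ha}}]\label{F1}
If a pair $(x,y)$ on $\Z_n$ has weights $\mu=\nu=1$, then $z_j=x(j+1)/x(j)$ is a cyclic $n$-root.
\end{fact}

\begin{fact}[{\cite[Proposition 3.3]{Ha}, \cite{Tao}}]\label{F2}
If $q$ is prime and $x\ne0$ is a function on $\Z_q$, then $|\supp x|+|\supp\hat x|\ge q+1$.
\end{fact}

A \emph{tile of type $(A,B)$} is a pair whose weights are positive multiples of the indicator functions of nonempty sets $A,B\subset G$. It is \emph{balanced} if $|A|=|B|$. We say that tiles of types $(A_j,B_j)$ form a \emph{tiling} if the sets $A_j$ partition $G$ and so do the sets $B_j$.

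\begin{lemma}\label{family}
If $\Z_n$ has a tiling by $T$ balanced tiles, then $\dim\mathcal{C}_n\ge T-1$.
\end{lemma}

\begin{proof}
Normalize the tiles $(x_j,y_j)$ so that their weights are the indicator functions themselves. For all $\lambda_1,\dots,\lambda_T\in\C^\ast$ the functions
\begin{equation}\label{torus}
x=\sum_j\lambda_jx_j,\qquad y=\sum_j\lambda_j^{-1}y_j
\end{equation}
form a pair with weights $\mu=\nu=1$. The cyclic root given by Fact \ref{F1} determines $x$ up to a scalar, and hence determines the ratios of the $\lambda_j$.
\end{proof}

On a group of prime order the weights can be prescribed freely. This is a variant of Haagerup's properness argument \cite[Lemma 5.1]{Ha}.

\begin{lemma}\label{prime}
Let $q$ be prime, and let $\mu,\nu$ be nowhere vanishing functions on $\Z_q$ with $\sum\mu=\sum\nu$. Then there is a pair with weights $(\mu,\nu)$. If $\mu$ and $\nu$ are constant outside $0$, then $x$ and $y$ can be chosen constant outside $0$.
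\end{lemma}

\begin{proof}
Let $V$ be the space of all functions on $\Z_q$, or of those which are constant outside $0$, and let $d=\dim V$. The set $\Sigma=\{x\otimes y:x,y\in V\}$ is a closed cone of dimension $2d-1$. The linear map $x\otimes y\mapsto(xy,\hat x\check y)$ sends it into the hyperplane $\sum\mu=\sum\nu$ of $V\oplus V$, which has the same dimension. If $xy=0$ and $\hat x\check y=0$, then the four supports have total size at most $2q$, so $x=0$ or $y=0$ by Fact \ref{F2}. Thus the kernel meets $\Sigma$ only at $0$. The restriction to $\Sigma$ is therefore a finite morphism, and it is onto the hyperplane.
\end{proof}

Our main tool enlarges the group by inserting a new pair along one coset.

\begin{lemma}[Gluing]\label{glue}
Let $(x,y)$ be a pair on $H\times E$ with weights $(\mu,\nu)$. Suppose that $x$ and $y$ are constant on $\{h_0\}\times E$, and that $\tau=|E|\mu(h_0,0)\ne0$. Let $(x',y')$ be a pair on $E\times L$ whose weights satisfy $\nu'(0,0)=\tau$ and $\nu'(\zeta,0)=0$ for $\zeta\ne0$. Then there is a pair $(x'',y'')$ on $H\times E\times L$ with weights
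\begin{align*}
\mu''(h,e,l)&=\begin{cases}\mu(h,e)/|L|,&h\ne h_0,\\ \mu'(e,l),&h=h_0,\end{cases}\\
\nu''(\xi,\zeta,\eta)&=\begin{cases}\nu(\xi,\zeta),&\eta=0,\\ \nu'(\zeta,\eta)/|H|,&\eta\ne0.\end{cases}
\end{align*}
\end{lemma}

\begin{proof}
As $\tau\ne0$, we can rescale so that $\hat x'(0,0)=|E|^{1/2}x(h_0,0)$ and $\check y'(0,0)=|E|^{1/2}y(h_0,0)$. Since $\hat x'(\zeta,0)=0$ for $\zeta\ne0$, we then have $|L|^{-1/2}\sum_lx'(e,l)=x(h_0,e)$ for every $e$. Define
\begin{equation}\label{g1}
x''(h,e,l)=|L|^{-1/2}x(h,e)\quad(h\ne h_0),\qquad x''(h_0,e,l)=x'(e,l).
\end{equation}
Transforming first in the variable $l$, we find
\begin{equation}\label{g2}
\hat x''(\xi,\zeta,\eta)=\begin{cases}\hat x(\xi,\zeta),&\eta=0,\\ |H|^{-1/2}\langle\xi,h_0\rangle\,\hat x'(\zeta,\eta),&\eta\ne0.\end{cases}
\end{equation}
Define $y''$ in the same way. Then \eqref{g2} holds for $\check y''$ with the conjugate character, and the claim follows.
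\end{proof}

We refer to this as \emph{gluing $(x',y')$ at $\{h_0\}\times E$}. When $E$ is trivial we glue at a point, and the constancy assumption is void. Applying the lemma to the duals of two pairs, and dualizing the result, gives \emph{dual gluing}, which takes place at a coset of frequencies.

\begin{lemma}\label{chain}
Let $N>1$ be squarefree, let $\alpha\beta\ne0$, and let $\theta+(N-1)\alpha=\theta'+(N-1)\beta$. Suppose that the number
\begin{equation}\label{flow}
F(d)=\theta+\Bigl(\frac Nd-1\Bigr)(\alpha-d\beta)=\theta'+(d-1)\Bigl(\beta-\frac Nd\alpha\Bigr)
\end{equation}
is nonzero for every divisor $1<d<N$ of $N$. Then $\Z_N$ carries a pair with weights $((\theta;\alpha),(\theta';\beta))$ in each of the following cases:

a) $\theta\theta'\ne0$;

b) exactly one of $\theta,\theta'$ is zero, and $N$ has a prime factor $\equiv1\pmod4$.
\end{lemma}

\begin{proof}
Duality exchanges the two expressions in \eqref{flow}, with $d$ replaced by $N/d$. So we may assume that $\theta'\ne0$.

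Let $N$ be prime. Case a) is covered by Lemma \ref{prime}. In case b) we use Bj\"orck's ansatz \cite{BJ} with the Legendre symbol $\rho$. Put $x(0)=y(0)=0$, and $x=v+w\rho$, $y=v-w\rho$ outside $0$, where $(N-1)^2v^2=N\theta'$ and $v^2-w^2=\alpha$. Then $\mu=(0;\alpha)$ and $\nu(0)=\theta'$. As $\hat\rho=\check\rho=\rho$, the weight $\nu$ is constant outside $0$, and this constant is $\beta$ by Parseval's identity.

For composite $N$ write $N=dq$ with $q$ prime, choosing $q\equiv1\pmod4$ if $\theta=0$. By induction $\Z_d$ carries a pair with weights $((F(d);q\alpha),(\theta';\beta))$. Indeed, the second expression in \eqref{flow} shows that these data have the same function $F$. Glue at $0$ a pair on $\Z_q$ with weights $((\theta;\alpha),(F(d);d\beta))$.
\end{proof}

The last building block obtains several zeros at once from multiplicative characters.

\begin{lemma}\label{char}
Let $p$ and $t$ be primes with $p\mid t-1$. Suppose that $\alpha$, $\beta$,
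\[
\tau=pt\alpha-p(t-1)\beta\quad\text{and}\quad\gamma=p\alpha-(p-1)\beta
\]
are nonzero. Then $\Z_p\times\Z_t$ carries a pair with $\mu=\alpha$ and
\[
\nu(0,0)=\tau,\qquad\nu(\zeta,0)=0\quad(\zeta\ne0),\qquad\nu(\zeta,\eta)=\beta\quad(\eta\ne0).
\]
\end{lemma}

\begin{proof}
Lemma \ref{prime} gives a pair $(f,f')$ on $\Z_t$, constant outside $0$, with weights $((p\alpha;\gamma),(\tau;\beta))$. It also gives a pair $(u,u')$ on $\Z_p$ with weights $(\alpha,(\gamma;\beta))$. Rescale the latter so that $\hat u(0)=f(1)$ and $\check u'(0)=f'(1)$. Take a surjective homomorphism $\kappa:\Z_t^\ast\to\Z_p$, put
\[
x(e,0)=p^{-1/2}f(0),\qquad x(e,l)=u(e+\kappa(l))\quad(l\ne0),
\]
and define $y$ in the same way from $f'$ and $u'$. Clearly $xy=\alpha$. Now transform in the variable $e$. At $\zeta=0$ we get the pair $(f,f')$, which accounts for the values $\nu(0,\eta)$. At $\zeta\ne0$ we get $(\hat u(\zeta)\chi,\check u'(\zeta)\overline\chi)$, where $\chi(l)=\exp(-2\pi i\zeta\kappa(l)/p)$ is a nontrivial character, extended by $\chi(0)=0$. Hence $\nu(\zeta,\eta)=\beta|\hat\chi(\eta)|^2$, which is $0$ for $\eta=0$ and $\beta$ otherwise.
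\end{proof}

\section{The construction}

The idea is to split a group into two balanced tiles. One of them lives on a union of two subgroups. The other is a tensor product, and it will later be cut into many small pieces. Let us call a quintuple $(m,t,c,r,s)$ of positive integers \emph{admissible} if the following conditions hold.
\begin{enumerate}
\item[(i)] The product $mtcrs$ is squarefree, the numbers $t,c,r$ are prime, and both $4$ and $c$ divide $r-1$.
\item[(ii)] We have $m=m_1\ell p$ with primes $\ell$ and $p$, where $p\equiv1\pmod4$, $p\mid t-1$, and $m_1$ has a prime factor $\equiv1\pmod4$.
\item[(iii)] Either $s$ has a prime factor $\equiv1\pmod4$, or $c=2$ and $s$ is a prime $\equiv3\pmod4$.
\item[(iv)] $t(m-1)(r-1)s=(tm-1)(s-1)r$.
\end{enumerate}
Fix such a quintuple, let $G=\Z_m\times\Z_t\times\Z_c\times\Z_r\times\Z_s$, and index the coordinates of $g,\xi\in G$ by the five moduli. Put
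\begin{equation}\label{AB}
A=\{g_r=0\}\cup\{g_m=0\},\qquad B=\{\xi_s=0\}\cup\{\xi_m=0,\ \xi_t=0\}.
\end{equation}
Condition (iv) says that the complements $A^{\mathrm c}$ and $B^{\mathrm c}$ have the same size. Equivalently $|A|=|B|$, that is,
\begin{equation}\label{bal}
ts(m+r-1)=r(mt+s-1).
\end{equation}

\begin{proposition}\label{cross}
There is a tile $X$ of type $(A,B)$.
\end{proposition}

\begin{proof}
Define
\begin{align*}
\varphi&=mcr-(r-1)cts,&\theta&=ts-(t-2)mcr-\varphi,\\
\varphi'&=mts-(s-1)cr,&\theta'&=cr-(c-2)mts-\varphi'.
\end{align*}
We have $\varphi\equiv cts\pmod r$, while $\theta\equiv ts$ and $\varphi'\equiv\theta'\equiv mts\pmod c$. So all four numbers are nonzero. Equation \eqref{bal} is equivalent to $\theta+(m-1)ts=\theta'+(m-1)cr$. We start from a pair on $\Z_m$ with weights $((\theta;ts),(\theta';cr))$. It exists by Lemma \ref{chain}, because here $F(d)\equiv tsm/d\not\equiv0\pmod c$. We then add the other four coordinates one at a time.

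\emph{The coordinate $t$.} By Lemma \ref{prime} there is a pair on $\Z_t$ with $\mu'=s$, and with $\nu'(0)=\theta$, $\nu'(1)=\varphi$ and $\nu'=mcr$ elsewhere. Glue it at $0$. The result has $\mu=s$. It has $\nu=cr$, except that $\nu(0,0)=\theta'$ and $\nu=\varphi/m$ on $\{\xi_t=1\}$. By \eqref{g2}, $\hat x$ and $\check y$ are constant on $\{\xi_t=1\}$.

\emph{The coordinate $c$.} Take a pair on $\Z_c$ with $\nu'=r$, and with $\mu'(0)=\theta'$, $\mu'(1)=\varphi'$ and $\mu'=mts$ elsewhere. Dual gluing at the frequency $(0,0)$ gives a pair on $\Z_m\times\Z_t\times\Z_c$ with
\[
\mu=\begin{cases}s,&g_c\ne1,\\ \varphi'/(mt),&g_c=1,\end{cases}\qquad
\nu=\begin{cases}r,&\xi_t\ne1,\\ \varphi/(mc),&\xi_t=1.\end{cases}
\]
By the duals of \eqref{g1} and \eqref{g2}, the functions $\hat x,\check y$ are still constant on $\{\xi_t=1\}$, and $x,y$ are constant on $\{g_c=1\}$.

\emph{The coordinate $r$.} Apply Lemma \ref{char} on $\Z_c\times\Z_r$ with $\alpha=m$ and $\beta=ts$. Here $\tau=\varphi$ and $\gamma\equiv ts\pmod c$ are nonzero. Tensor the dual of this pair with $(\delta_0,\delta_0)$ on $\Z_m$. The product has $\nu'=1$, while $\mu'$ equals $\varphi$ at the origin, $ts$ on $\{g_m=0,\ g_r\ne0\}$, and $0$ elsewhere. Attach it by dual gluing at $\{\xi_t=1\}$, with $H=\Z_t$ and $E=\Z_m\times\Z_c$. Now $\nu=1$ everywhere. On $\{g_r=0\}$ the functions $x,y$ are unchanged. On $\{g_r\ne0\}$ we have $\mu=s$ if $g_m=0$, and $\mu=0$ otherwise.

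\emph{The coordinate $s$.} Lemma \ref{chain} gives a pair on $\Z_s$ with weights $(mt,(\varphi';cr))$, since here $F(d)\equiv mts/d\not\equiv0\pmod c$. Tensor it with the constant pair $x=y=(mt)^{-1/2}$ on $E=\Z_m\times\Z_t$, and glue the product at $\{g_c=1,\ g_r=0\}$, with $H=\Z_c\times\Z_r$. The resulting weights are the indicator functions of $A$ and $B$.
\end{proof}

For the complement we need a tile on $\Z_m\times\Z_t$ which vanishes at $t$ points but at only one frequency.

\begin{proposition}\label{core}
There is a tile $Y$ on $\Z_m\times\Z_t$ of type
\[
\bigl(\{g_m\ne0\},\ \{(\xi_m,\xi_t)\ne(0,0)\}\bigr).
\]
\end{proposition}

\begin{proof}
Put $a=tm-1$ and $b=t(m-1)$, and let
\[
\tau_1=(m_1-1)(b-\ell pta),\quad\tau_2=(p-1)(ta-m_1\ell b),\quad\tau_3=pta-(t-1)mb.
\]
The first number is nonzero since $a>b$, and the other two are nonzero since $\ell\nmid pta$. From $ta(m-1)=b(tm-1)$ we get
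\begin{equation}\label{mid}
\tau_2+\tau_3+(\ell-2)pta=\tau_1+(\ell-1)m_1b.
\end{equation}
Start from a pair on $\Z_{m_1}$ with weights $((\tau_1;\ell pta),(0;b))$. It exists by Lemma \ref{chain} b), as the second expression in \eqref{flow} is negative.

By \eqref{mid} and Lemma \ref{prime} there is a pair on $\Z_\ell$ with $\nu'=(\tau_1;m_1b)$, and with $\mu'(0)=\tau_2$, $\mu'(1)=\tau_3$ and $\mu'=pta$ elsewhere. Glue it at $0$. On $\Z_{m_1}\times\Z_\ell$ we obtain $\nu=(0;b)$, and $\mu=pta$ except for $\mu(0,0)=\tau_2$ and $\mu(0,1)=\tau_3$.

Next glue at $(0,0)$ a pair on $\Z_p$ with weights $((0;ta),(\tau_2;m_1\ell b))$, given again by Lemma \ref{chain} b). On $\Z_m$ we obtain $\nu=(0;b)$, and $\mu=(0;ta)$ outside the coset $\{(0,1)\}\times\Z_p$. On this coset $\mu=\tau_3/p$, and $x,y$ are constant by \eqref{g1}.

Finally glue at this coset the pair of Lemma \ref{char} with $\alpha=a$ and $\beta=m_1\ell b$. It has $\tau=\tau_3$, and $\gamma\equiv pa\not\equiv0\pmod\ell$. The result has $\nu=(0;b)$, while $\mu=a$ on $\{g_m\ne0\}$ and $\mu=0$ on $\{g_m=0\}$.
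\end{proof}

\begin{proposition}\label{compl}
a) There is a tile $Z$ of type $(A^{\mathrm c},B^{\mathrm c})$.

b) For nonzero $u\in\Z_r$ and $v\in\Z_s$ let $A(u)=A^{\mathrm c}\cap\{g_r=u\}$ and $B(v)=B^{\mathrm c}\cap\{\xi_s=v\}$. For every such $u$ and $v$ there is a tile $Z(u,v)$ of type $(A(u),B(v))$.
\end{proposition}

\begin{proof}
By Lemma \ref{prime} and tensoring, every $\Z_N$ with $N$ squarefree carries a pair $\Gamma_N$ with weights $(1,1)$. For b), take the tensor product of $Y$, $\Gamma_c$, the pair $(\delta_u,\delta_u)$ on $\Z_r$, and the dual of $(\delta_v,\delta_v)$ on $\Z_s$.

If $N$ has a prime factor $\equiv1\pmod4$, then Lemma \ref{chain} b) gives a pair $K_N$ with weights $((0;N),N-1)$, because $N\ne d(N-1)$ for $1<d<N$. Under the first alternative in (iii), let $Z$ be the tensor product of $Y$, $\Gamma_c$, $K_r$ and the dual of $K_s$.

Under the second alternative we replace the factors on $\Z_2\times\Z_s$ by a single tile. Let $\varepsilon=1/(s-1)$, and define $f$ on $\Z_s$ by $f(0)=1$ and $f=-\varepsilon+i\sqrt{1-\varepsilon^2}\,\rho$ elsewhere. Then $|f|=1$ and $\hat f(0)=0$. As $\hat\rho=i\rho$, for $\eta\ne0$ we have
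\[
\hat f(\eta)=(1+\varepsilon)s^{-1/2}-\sqrt{1-\varepsilon^2}\,\rho(\eta)\in\mathbb{R}.
\]
Put $x(0,\cdot)=f$, $x(1,\cdot)=i\overline f$ and $y=\overline x$. Then $\mu=1$ and $\nu(\zeta,\eta)=\frac12(\hat f(\eta)^2+\hat f(-\eta)^2)$. This vanishes for $\eta=0$, and it is a positive constant for $\eta\ne0$ because $\rho$ is odd.
\end{proof}

The balanced tiles $X$ and $Z$ form a tiling of $G$, so every admissible quintuple gives a curve of cyclic roots.

\begin{corollary}\label{example}
There are infinitely many cyclic $n$-roots for
\[
n=27\,880\,710=2\cdot3\cdot5\cdot11\cdot13\cdot67\cdot97.
\]
\end{corollary}

\begin{proof}
The quintuple $(195,11,2,97,67)$ is admissible, with $m_1=13$, $\ell=3$ and $p=5$. Both sides of \eqref{bal} equal $214\,467$.
\end{proof}

The small tiles $Z(u,v)$ are not balanced, since they cut $A^{\mathrm c}$ into $r-1$ parts and $B^{\mathrm c}$ into $s-1$ parts. We shall cancel this discrepancy against the dual of a second, fixed quintuple with the same ratio $(r-1):(s-1)$. The next lemma supplies both quintuples.

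\begin{lemma}\label{arith}
Let $c,p,t$ be distinct primes with $p\equiv1\pmod4$. Let $D$ and $W$ be coprime positive integers with
\[
p\mid D,\qquad D\mid t-1,\qquad p\nmid(t-1)/D,\qquad 12ct\mid W.
\]
Put $h=W(t-1)/(tD)$, and let $N$ be a positive integer coprime to $cpt$. Then for infinitely many positive integers $k$ the numbers
\begin{equation}\label{forms}
r=1+(W+D)k,\qquad s=1+Wk,\qquad m=1+hr
\end{equation}
give an admissible quintuple $(m,t,c,r,s)$ whose product is coprime to $N$.
\end{lemma}

\begin{proof}
For every $k$ we have
\begin{equation}\label{ident}
m-1=hr,\qquad tm-1=\frac{t-1}{D}(W+D)s,\qquad(W+D)s-Wr=D.
\end{equation}
The first two identities give (iv). They also show that $m$ is coprime to $rs$, and that $m$ is coprime to its leading coefficient $h(W+D)$ as a linear form in $k$. Hence none of the three forms \eqref{forms} vanishes identically modulo a prime.

Choose distinct primes $p',\ell,q\equiv1\pmod4$ not dividing $NDW(W+D)h$. Let $R$ be a large number, greater than this product and than $p',\ell,q$. We impose the following congruences on $k$.
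\begin{itemize}
\item $k\equiv0\pmod{12c}$. As $12c\mid h$, this gives $m\equiv r\equiv s\equiv1\pmod{12c}$.
\item $m\equiv\pi\pmod{\pi^2}$ for $\pi=p,p',\ell$. This is possible since $\pi\nmid h(W+D)$, and it implies $\pi\nmid rs$.
\item $s\equiv q\pmod{q^2}$. By \eqref{ident} this implies $q\nmid mr$.
\item $\pi\nmid mrs$ for every other prime $\pi\le R$. Here $\pi\ge5$, and at most three classes are excluded.
\end{itemize}
Fix an arithmetic progression of such $k$. The corresponding $r$ run through a reduced residue class, so the number $P(K)$ of those $k\le K$ for which $r$ is prime satisfies $P(K)\asymp K/\log K$.

The rest is the usual squarefree sieve (cf.\ \cite{Mi}). For a prime $\pi>R$, the condition that $\pi^2$ divides $m$ or $s$ confines $k$ to two classes modulo $\pi^2$. Let $K$ be large. If $\pi\le K^{1/4}$, then by the Brun--Titchmarsh inequality \cite{MV} these classes contain $O(P(K)/\pi^2)$ of the values counted by $P(K)$, with an absolute constant. The primes $\pi>K^{1/4}$ exclude $O(K^{3/4})$ values altogether. So if $R$ is large enough, there are infinitely many $k$ for which $r$ is prime and $m,s$ are squarefree. For these $k$ the prime $r$ exceeds $s$, so $m,r,s$ are pairwise coprime. The congruences show that $mrs$ is coprime to $Nct$, and they give the remaining conditions in (i)--(iii).
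\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
For every positive integer $M$ there is a constant $C_M>0$ such that infinitely many squarefree integers $n$ coprime to $M$ satisfy
\[
\dim\mathcal{C}_n\ge C_M\,n^{1/3}.
\]
\end{theorem}

\begin{proof}
Choose distinct primes $c_1,c_2,p_1,p_2\equiv1\pmod4$ not dividing $M$, and let $D=p_1p_2$. Choose two further primes $t_1,t_2\equiv1+D\pmod{D^2}$ not dividing $M$, and let $W=12c_1c_2t_1t_2$.

Apply Lemma \ref{arith} to $c_1,p_1,t_1$ with $N=Mc_2p_2t_2$, and fix one of the resulting quintuples, with product $n_1$. Then apply it to $c_2,p_2,t_2$ with $N=Mn_1$. For infinitely many $k$ we obtain a second quintuple, with product $n_2=O(k^3)$. The number $n=n_1n_2$ is squarefree and coprime to $M$. Mark the objects attached to the two quintuples by subscripts. By \eqref{forms},
\[
T:=(s_1-1)(r_2-1)=(r_1-1)(s_2-1).
\]

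Denote duals by a star. On $\Z_{n_1}\times\Z_{n_2}$ the tiles $X_1^\ast\otimes\Gamma_{n_2}$ and $Z_1^\ast\otimes X_2$ are balanced, of types
\[
(B_1\times\Z_{n_2},\ A_1\times\Z_{n_2})\quad\text{and}\quad(B_1^{\mathrm c}\times A_2,\ A_1^{\mathrm c}\times B_2).
\]
They leave uncovered the points of $B_1^{\mathrm c}\times A_2^{\mathrm c}$ and the frequencies in $A_1^{\mathrm c}\times B_2^{\mathrm c}$, and these two sets have the same size. The first is partitioned into $T$ equal parts $B_1(v_1)\times A_2(u_2)$, and the second into $T$ equal parts $A_1(u_1)\times B_2(v_2)$.

Choose any bijection $(v_1,u_2)\mapsto(u_1,v_2)$ between the two index sets. The tile $Z_1(u_1,v_1)^\ast\otimes Z_2(u_2,v_2)$ has type
\[
\bigl(B_1(v_1)\times A_2(u_2),\ A_1(u_1)\times B_2(v_2)\bigr),
\]
so it is balanced. We have obtained a tiling of $\Z_n$ by $T+2$ balanced tiles, and Lemma \ref{family} gives $\dim\mathcal{C}_n\ge T+1>k$. Since $n=O(k^3)$, the theorem follows.
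\end{proof}

\begin{corollary}
For every $d$, the squarefree integers $n$ with $\dim\mathcal{C}_n\ge d$ have positive lower density.
\end{corollary}

\begin{proof}
Tensoring with $\Gamma_N$ carries a tiling of $\Z_n$ by balanced tiles to every squarefree multiple $nN$.
\end{proof}

\section{Connections to the classical families}

Backelin's families for $n=d^2$ have the form \eqref{torus} as well. There the tiles are characters restricted to the $d$ cosets of $d\Z_n$. No tiling by balanced tiles can be finer. Indeed, the uncertainty principle $|A||B|\ge n$ of Donoho and Stark \cite{DS} forces $|A|\ge\sqrt n$ for a balanced tile. Hence a family of the form \eqref{torus} has dimension at most $\sqrt n-1$, and for squarefree $n$ the best exponent attainable by such families lies between $1/3$ and $1/2$.

The classical families pass through sequences of roots of unity. In squarefree orders this cannot happen, so our families cannot be found by inserting phases into a circulant Butson matrix.

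\begin{proposition}
Let $n$ be squarefree. If $T\ge2$, then no function $x$ in a family \eqref{torus} takes only roots of unity as values.
\end{proposition}

\begin{proof}
Otherwise $y=\overline x$, and so $|\hat x|=1$. Write $x=f_1+f_2$ with $f_1=\lambda_1x_1$. The values of $f_1$ and $f_2$ are algebraic integers, and $|\hat f_1|$, $|\hat f_2|$ are the indicator functions of a proper nonempty set $B$ and of its complement.

Fix a prime $p\mid n$ and a coset of $\Z_p$ in the frequency group. The values of $\sqrt n\,\hat f_1$ on this coset are the values, at the $p$th roots of unity, of a polynomial with algebraic integer coefficients. Suppose that exactly $j$ of them vanish, where $0<j<p$. Then each of the others is divisible by $(1-\omega)^j$, where $\omega=\exp(2\pi i/p)$. Multiplying by the complex conjugate, we see that $(1-\omega)^{2j}$ divides $n$. As $p^2\nmid n$, this gives $2j\le p-1$. The same argument for $f_2$ gives $2(p-j)\le p-1$, a contradiction. Hence $B$ is a union of cosets of $\Z_p$ for every $p\mid n$, which is impossible for a proper nonempty set.
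\end{proof}

\section{Families of triplets of orthogonal Cartan subalgebras}

Every orthonormal basis of $\C^n$ determines a Cartan subalgebra of $\mathfrak{sl}_n(\C)$, and two bases are mutually unbiased exactly when their subalgebras are orthogonal for the trace form. Triplets of pairwise orthogonal Cartan subalgebras are therefore the complexification of the MUB-triplets considered in \cite{Sz}. Let $\mathfrak{h}_0$ consist of the traceless diagonal matrices and $\mathfrak{h}_1$ of the traceless circulant matrices. These two correspond to the standard basis and the Fourier basis.

\begin{corollary}
For the squarefree integers $n$ of Theorem \ref{main}, the Cartan subalgebras of $\mathfrak{sl}_n(\C)$ orthogonal to both $\mathfrak{h}_0$ and $\mathfrak{h}_1$ form a family of dimension at least $C_M\,n^{1/3}$.
\end{corollary}

\begin{proof}
Let $x$ be as in \eqref{torus}, let $\Delta=\mathrm{Diag}(x)$, and let $S$ be the cyclic shift. The Cartan subalgebra $\Delta\mathfrak{h}_1\Delta^{-1}$ is spanned by the matrices $\Delta S^k\Delta^{-1}$ with $0<k<n$. These have zero diagonal, so they are orthogonal to $\mathfrak{h}_0$. The trace of $S^j\Delta S^k\Delta^{-1}$ is zero unless $j+k\equiv0\pmod n$, and in that case it is one of the sums in \eqref{cyc}. So they are orthogonal to $\mathfrak{h}_1$ as well. Finally, the subalgebra determines $\Delta S\Delta^{-1}$ up to a scalar, and hence it determines the cyclic root up to an $n$th root of unity.
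\end{proof}

The restriction to complex solutions is a real limitation of the construction. Consider the family of Corollary \ref{example}, and let $U=\{g_c=0,\ g_r=0\}$. The proof of Proposition \ref{cross} gives
\[
\Bigl(\sum_{g\in U}x(g)\Bigr)\Bigl(\sum_{g\in U}y(g)\Bigr)=mts\,\theta'=mts^2\bigl(cr-(c-1)mt\bigr)<0,
\]
so no member of this family has $y=\overline x$. We do not know whether a continuous family of circulant complex Hadamard matrices exists in some squarefree order. If there is none, then Theorem \ref{main} shows that this cannot be deduced from the finiteness of the solution set of \eqref{cyc}, as it was for primes.

\end{document}
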